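\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\bo}{\mathfrak b}
\newcommand{\sH}{\mathsf H}
\newcommand{\sN}{\mathsf N}
\newcommand{\sK}{\mathsf K}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ep}{\varepsilon}
\newcommand{\bi}{\mathbf i}
\newcommand{\ov}{\overline}
\newcommand{\sh}{\mathrm{sh}}

\title[Categorifying Hernandez--Leclerc's duality]{Categorifying Hernandez--Leclerc's duality on the category $\cO$ of Borel quantum loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cO_q$ be the category $\cO$ of the Borel subalgebra of an untwisted quantum loop algebra. Pinet exchanged its subcategories $\cO^\pm$ by a functor inverting $q$, and categorified Hernandez--Leclerc's duality on an integral subcategory when $q$ is a formal variable. We determine exactly when such equivalences exist. The categories $\cO^+_p$ and $\cO^-_q$ are equivalent if and only if $p^2$ and $q^{-2}$ are conjugate under $\operatorname{Aut}(\C)$, and $\C$-linearly equivalent if and only if $p=\pm q^{-1}$. Pinet's extension of the duality to $K_0(\cO_q)$ always preserves simple classes. It is induced by an autoequivalence of the whole of $\cO_q$ if and only if $q^2$ is conjugate to $q^{-2}$.
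\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $q\in\C^\times$, not a root of unity, and an untwisted quantum loop algebra $U_q(\g)$. Its Borel subalgebra $U_q(\bo)$ has a category $\cO_q$, defined by Hernandez--Jimbo \cite{HJ}. Hernandez--Leclerc \cite{HL} studied two monoidal subcategories $\cO_q^\pm$, attached to the two families of prefundamental representations. They found a ring isomorphism $D:K_0(\cO_q^+)\simeq K_0(\cO_q^-)$ matching the simple classes.

Pinet \cite{P} constructed an equivalence $\cO_{q^{-1}}\to\cO_q$ which reverses tensor products and exchanges $\cO^+$ with $\cO^-$. He used it to carry the $R$-matrices of \cite{H1} from $\cO^-$ to $\cO^+$. When $q$ is a formal variable, he undid the inversion of $q$ by a base change. The resulting autoequivalence induces $D$ on the integral subcategory $\cO^+_{\Z,q}$, where the spectral parameters lie in $q^\Z$. He also extended $D$ to a ring involution $\tilde D_q$ of $K_0(\cO_q)$. Three questions raised in \cite{P} were left open for complex $q$.
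\begin{itemize}
\item[1.] Is there an equivalence $\cO_q^+\to\cO_q^-$, with the same $q$ on both sides, that is compatible with tensor products?
\item[2.] Does $\tilde D_q$ preserve simple classes?
\item[3.] Is $\tilde D_q$ induced by an autoequivalence of $\cO_q$?
\end{itemize}

We answer all three, in every untwisted type. Equivalences are covariant and are not assumed to be $\C$-linear; they are automatically additive and exact. Two complex numbers are \emph{conjugate} if a field automorphism of $\C$ sends one to the other. This means that both are transcendental, or that they have the same minimal polynomial over $\mathbb Q$. Our first result shows that the inversion of $q$ in \cite[Theorem 1.2]{P} is forced.

\begin{theorem}\label{A}
Let $p,q\in\C^\times$ not be roots of unity. The categories $\cO_p^+$ and $\cO_q^-$ are equivalent if and only if $p^2$ and $q^{-2}$ are conjugate. They are $\C$-linearly equivalent if and only if $p=\pm q^{-1}$.
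\end{theorem}

For a rational $\ell$-weight $\Psi=\lambda\prod\Psi_{i,a}^{n_{i,a}}$ with $\lambda$ constant, put $\Psi^\vee=\lambda\prod\Psi_{i,a^{-1}}^{-n_{i,a}}$. Question 2 has a positive answer for every $q$.

\begin{theorem}\label{B}
We have $\tilde D_q[L(\Psi)]=[L(\Psi^\vee)]$ for every rational $\ell$-weight $\Psi$.
\end{theorem}

The next theorem extends \cite[Theorem 1.3]{P} from the integral subcategory to all of $\cO_q$, and from a formal parameter to the optimal set of complex parameters.

\begin{theorem}\label{C}
The following are equivalent.
\begin{itemize}
\item[(a)] The numbers $q^2$ and $q^{-2}$ are conjugate.
\item[(b)] The map $\tilde D_q$ is induced by an autoequivalence of $\cO_q$.
\item[(c)] There is an equivalence $\Phi:\cO_q^+\to\cO_q^-$ with $\Phi(V\otimes W)\simeq\Phi(W)\otimes\Phi(V)$ for all $V,W$.
\item[(d)] The categories $\cO_q^+$ and $\cO_q^-$ are equivalent.
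\item[(e)] The categories $\cO_{\Z,q}^+$ and $\cO_{\Z,q}^-$ are equivalent.
\end{itemize}
None of these equivalences can be $\C$-linear.
\end{theorem}

Condition (a) holds when $|q|=1$, when $q=1+\sqrt2$, and when $q$ is transcendental. The last case contains the formal setting of \cite{P}, since an algebraic closure of $\C(q)$ is isomorphic to $\C$ as a field. Condition (a) fails for $q=2$. There $D$ is an isomorphism of rings with bases, yet the two categories are inequivalent.

The obstruction comes from the spectral parameter $0$. The duality inverts spectral parameters, whereas $U_q(\bo)$ sees the point $0$ but not the point $\infty$. The shift $a\mapsto q^{-2}a$ fixes $0$, and we recover its multiplier from second-order deformations of extensions in $\cO_q^-$. For the existence statement, we show that the $q^\Z$-orbits of spectral parameters can be moved independently by autoequivalences of $\cO_q$.

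\begin{rem}
Several ideas below come from earlier work. Multiplying Drinfeld currents by Cartan-valued functions is the method of Gautam--Toledano Laredo \cite{GTL}. The separation of zero and non-zero spectral parameters is due, for simple modules, to Negu\c t \cite{N1,N2} and Hernandez--Negu\c t \cite{HN}; Theorem \ref{B} is a short consequence of their character formula. The dimension count in Lemma \ref{finite} follows the treatment of Weyl modules for shifted Yangians in \cite{HZ1}.
\end{rem}

\begin{rem}
The functors that we construct for (b) and (c) differ by an autoequivalence from Theorem \ref{move}. We do not prove that a single functor has both properties: the one in (b) is only shown to respect products in $K_0(\cO_q)$.
\end{rem}

Section \ref{s2} recalls the results that we use and defines local components of the Drinfeld currents. Section \ref{s3} constructs the equivalences. Section \ref{s4} proves the converse statements. The appendix proves Theorem \ref{B}, independently of Sections \ref{s3} and \ref{s4}.

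\section{Quantum loop algebras and the category $\cO$}\label{s2}

\subsection{Definition of the algebras}
We use the conventions of \cite{P}. The underlying simple Lie algebra has nodes $I=\{1,\dots,n\}$, root lattice $Q$ and highest root $\theta=-\alpha_0$. Put $B_{ij}=(\alpha_i,\alpha_j)$, $d_i=B_{ii}/2$ and $q_i=q^{d_i}$, with $\min d_i=1$. The algebra $U_q(\bo)$ is generated by $e_l,k_l^{\pm1}$ for $0\le l\le n$, and $\Delta(e_l)=e_l\otimes1+k_l\otimes e_l$.

The Drinfeld generators are $x^\pm_{i,r}$ and the coefficients of
$$\phi_i^\pm(z)=k_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{m>0}h_{i,\pm m}z^{\pm m}\Big).$$
We use Beck's isomorphism, which is defined over $\mathbb Q(q)$. Define $x_i^\pm[f]$ linearly in $f$ by $x_i^\pm[w^r]=x^\pm_{i,r}$. With $B=B_{ij}$, we have $k_ix_j^\pm[f]k_i^{-1}=q^{\pm B}x_j^\pm[f]$ and
\begin{gather}
[h_{i,m},x_j^\pm[f]]=\pm\frac{q^{mB}-q^{-mB}}{m(q_i-q_i^{-1})}\,x_j^\pm[w^mf],\label{hx}\\
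x_i^\pm[wf]x_j^\pm[g]-q^{\pm B}x_i^\pm[f]x_j^\pm[wg]=q^{\pm B}x_j^\pm[g]x_i^\pm[wf]-x_j^\pm[wg]x_i^\pm[f].\label{xx}
\end{gather}
For a word $\bi=(i_1,\dots,i_m)$, define $x^\pm_\bi[P]$ linearly by
$$x_\bi^\pm[f_1(w_1)\cdots f_m(w_m)]=x^\pm_{i_1}[f_1]\cdots x^\pm_{i_m}[f_m].$$
The variable $w_a$ is said to have colour $i_a$. We need three standard facts \cite{Be,Da,HJ}.
\begin{itemize}
\item[(B1)] $U_q(\bo)=U_q^-(\bo)\otimes U_q^0(\bo)\otimes U_q^+(\bo)$. The last factor is generated by the $x^+_{i,r}$ with $r\ge0$, and the middle one by the $k_i^{\pm1}$ and the $h_{i,m}$ with $m>0$. The part of $U_q^-(\bo)$ with weights in $\Z\alpha_i$ is generated by the $x^-_{i,r}$ with $r\ge1$. Moreover $e_0=k_0\sum_\bi x_\bi^-[P_\bi]$ for some polynomials $P_\bi$.
\item[(B2)] Let $k>0$ be even. Then $U_q^+(\bo)$ is spanned by the products $yy'$, where $y$ lies in the subalgebra generated by the $x^+_{i,r}$ with $r\ge k$, and $y'$ is an ordered monomial in the root vectors of the roots $\alpha+m\delta$ with $\alpha>0$ and $0\le m<k\operatorname{ht}\alpha$. (In the convex PBW basis attached to the translation by $2\rho^\vee$, the remaining root vectors arise by shifting all loop indices by $k$.)
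\item[(B3)] $\Delta(h_{i,m})\in h_{i,m}\otimes1+1\otimes h_{i,m}+\sum_{\beta>0}U_q(\bo)_{-\beta}\otimes U_q(\bo)_\beta$ for $m>0$.
\end{itemize}

Put $\zeta_{ii}(w,w')=(w-q_i^{-2}w')/(w-w')$, and $\zeta_{ij}=1$ if $B_{ij}=0$. In the remaining cases put $\zeta_{ij}(w,w')=\operatorname{sgn}(j-i)(w-q^{-B_{ij}}w')$. The following is the shuffle realization, with its colour-symmetric denominator cleared.

\begin{theorem}[\cite{NT}; for complex $q$ see {\cite[\S\S2--3]{N1}}]\label{shuffle}
Let $\bi$ run over the words of a given weight. Then $\sum_\bi x_\bi^+[P_\bi]=0$ if and only if
$$\sum_\bi\operatorname{Sym}\Big(P_\bi\prod_{a<b}\zeta_{i_ai_b}(w_a,w_b)\Big)=0,$$
where $\operatorname{Sym}$ symmetrizes the variables of each colour. The same holds for $x^-$ with $\zeta_{ji}(w',w)$ in place of $\zeta_{ij}(w,w')$.
\end{theorem}

For a coweight $\mu$, put $\mu_i=\langle\mu,\alpha_i\rangle$. The shifted algebra $U_q^\mu$ of \cite{FT} has the Drinfeld presentation of $U_q(\g)$, except that $\phi_i^-(z)$ has an invertible leading coefficient in degree $\mu_i$, independent of $k_i=\phi^+_{i,0}$. It has a triangular decomposition with the same outer factors as $U_q(\g)$. If $\mu$ is antidominant, it contains $U_q(\bo)$, with the same Drinfeld generators and the same formula for $e_0$ \cite[Proposition 3.4]{H2}.

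\subsection{Representation theory and $q$-characters}
For $\beta\in Q$ put $\ov\beta=(q^{(\alpha_i,\beta)})_{i\in I}$. The objects of $\cO_q$ are the weight modules with finite-dimensional weight spaces whose weights lie in finitely many cones $\lambda\,\ov{-Q^+}$. The simple objects are the $L(\Psi)$ with
$$\Psi=\lambda\prod\Psi_{i,a}^{n_{i,a}},\qquad\lambda\in(\C^\times)^I,\qquad\Psi_{i,a}=(1-\delta_{ij}az)_{j\in I}.$$
The \emph{degree} of $\Psi$ is the coweight $\mu$ with $\mu_i=\sum_an_{i,a}$. We write $[\lambda]=L(\lambda)$. Tensoring with $[\lambda]$ on the left or on the right gives isomorphic modules.

An object lies in $\cO_q^\pm$ if the highest $\ell$-weights of its constituents are monomials in constants, in the $\Psi_{i,a}^{\pm1}$, and in the $Y_{i,a}=\ov{\omega_i}\Psi_{i,aq_i^{-1}}\Psi_{i,aq_i}^{-1}$. It lies in $\cO_{\Z,q}^\pm$ if moreover their zeros and poles are in $q^\Z$ and their constant parts come from rational weights. Let $\cO_q^Q$ be the subcategory of objects with weights in $\ov Q$. Then $\cO_q$ is the direct sum of the categories $[\lambda]\otimes\cO_q^Q$, over a set of coset representatives $\lambda$.

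For $a\in\C$ put
$$A_{j,a}=\Big(q^{B_{ij}}\frac{1-q^{-B_{ij}}az}{1-q^{B_{ij}}az}\Big)_{i\in I},\qquad\text{so that }A_{j,0}=\ov{\alpha_j}.$$
Let $\Gamma$ be the group generated by the $A_{j,a}$ with $a\ne0$. It contains no non-trivial constant, because its elements are Laurent monomials in the $Y_{i,a}$. The \emph{class} of an $\ell$-weight is its coset modulo $\Gamma$. We order classes by $\Xi\Gamma\le\ov\beta\,\Xi\Gamma$ for $\beta\in Q^+$.

\begin{theorem}\label{known}
Let $\Psi$ have degree $\mu$, and let $L^\sh(\Psi)$ be the simple $U_q^\mu$-module of highest $\ell$-weight $\Psi$.
\begin{itemize}
\item[(i)] \cite{H2} The $\ell$-weights of $L^\sh(\Psi)$ lie in $\Psi\Gamma$. If $\mu$ is antidominant, then $L^\sh(\Psi)$ restricts to $L(\Psi)$.
\item[(ii)] \cite{N1,N2,HN} We have
$$\chi_q(L(\Psi))=\chi_q(L^\sh(\Psi))\prod_{\alpha>0}(1-[\ov\alpha]^{-1})^{-\max(0,\langle\mu,\alpha\rangle)}.$$
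\item[(iii)] \cite{HZ2} The product of the $q$-characters of two modules $L^\sh$ is a finite sum of $q$-characters of such modules.
\item[(iv)] \cite{P} There is a $\C$-linear equivalence $\mathcal G_q:\cO_{q^{-1}}\to\cO_q$ which reverses tensor products, inverts weights, and sends $L(\Psi)$ to $L(\Psi^{-1})$. It exchanges $\cO^+$ and $\cO^-$.
\end{itemize}
\end{theorem}

In particular, all the $\ell$-weights of a simple object of $\cO_q^-$ have the same class.

\subsection{Framed modules}
The algebra $U_q(\bo)$ is not in general generated by Drinfeld generators, so we enlarge it. Let $\sH\subset U_q^{-5\rho^\vee}$ be generated by the $k_i^{-1}$ and by the $x^\pm_{i,r},\phi^+_{i,r}$ with $r\ge0$. Then $\sH=\sH^-\otimes\sH^0\otimes\sH^+$. It is presented by the relations of these three factors, the relations of $k_i$ and $h_{i,m}$ with $x_j^\pm$, and
\begin{equation}\label{pm}
[x_i^+[f],x_j^-[g]]=\frac{\delta_{ij}}{q_i-q_i^{-1}}\oint f(w)g(w)\varphi_i(w)\frac{dw}w .
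\end{equation}
Here $\varphi_i(w)=\phi_i^+(w^{-1})$, and $\oint$ extracts the coefficient of $w^{-1}dw$.

Let $\sN$ be the subalgebra generated by the $f_j=x^-_{j,0}$. Then
$$\sH=\sN\otimes U_q(\bo),\qquad\sH^-=\sN\otimes U_q^-(\bo).$$
Indeed, the subalgebra of $U_q(\g)$ with the same generators as $\sH$ has these decompositions. The algebra $\sH$ is its associated graded algebra for $\deg k_i=\deg x^+_{i,r}=1$ and $\deg x^-_{i,r}=\deg h_{i,m}=0$. The subalgebra $U_q(\bo)$ is already graded, since Beck's root vectors are homogeneous.

The cross relations between $\sN$ and $U_q(\bo)$ are $k_if_j=q^{-B_{ij}}f_jk_i$ and $[e_l,f_j]=\delta_{lj}k_j/(q_j-q_j^{-1})$. Let $\vartheta_i$ be the automorphism of $\sH$ that multiplies $x^-_{j,r}$ and $\phi^+_{j,r}$ by $q^{-B_{ij}}$ and fixes $x^+_{j,r}$. It fixes $e_0,\dots,e_n$. Hence the rules
$$\partial_i(yy')=\partial_i(y)y'+\vartheta_i(y)\partial_i(y'),\qquad\partial_i(f_j)=\delta_{ij},\qquad\partial_i(U_q(\bo))=0$$
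respect the cross relations. On $\sN$ they give Kashiwara's skew derivations \cite{K}, whose common kernel is $\C$ because $q$ is not a root of unity.

A \emph{framing} of an $\sH$-module $M$ is a family of operators $\partial_i$ which commute with the $x^+_{j,r}$ and the $h_{j,m}$ and satisfy
\begin{equation}\label{frame}
\partial_ik_j=q^{-B_{ij}}k_j\partial_i,\qquad\partial_ix_j^-[f]-q^{-B_{ij}}x_j^-[f]\partial_i=\delta_{ij}f(0).
\end{equation}
These conditions say that $\partial_iy-\vartheta_i(y)\partial_i=\partial_i(y)$ on $M$ for each generator $y$, hence for all $y\in\sH$. Therefore \emph{the common kernel of a framing is a $U_q(\bo)$-submodule}. Conversely, for $V$ in $\cO_q$, the module $\sH\otimes_{U_q(\bo)}V=\sN\otimes V$ is framed by the $\partial_i\otimes1$, with common kernel $V$.

\subsection{Local components}
Let $M$ be an $\sH$-module satisfying the weight conditions of $\cO_q$, for instance $\sN\otimes V$. By \eqref{hx}, the restriction of $f\mapsto x_i^\pm[f]$ to a weight space vanishes on a non-zero ideal of $\C[w]$. So $x_i^\pm[f]$ is defined whenever $f$ is a family of holomorphic germs, one at each point of $\C$, and it depends on finitely many jets of $f$. We simply call $f$ a \emph{germ}. Let $1_a$ be the germ equal to $1$ at $a$ and to $0$ elsewhere.

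The same applies to $x_\bi^\pm[P]$. We also allow germs whose coefficients are operators coming from $\sH^0$, with the convention that these operators act last. Relations \eqref{xx} and \eqref{pm} extend to germs in two variables. In particular $\varphi_i(w)$ is rational on each weight space, and $\oint$ is the sum of the finite residues. Define
$$\dd_i[f]=\oint f\,\varphi_i^{-1}d\varphi_i,\qquad\text{so that}\qquad\dd_i[w^m]=-m(q_i-q_i^{-1})h_{i,m}\quad(m>0).$$
On the $\ell$-weight space $M_\Xi$, the operator $\dd_i[1_a]$ is an integer, namely the order of $\Xi_i(w^{-1})$ at $a$.

\begin{lem}\label{local}
\begin{itemize}
\item[(i)] $[\dd_i[f],x_j^\pm[g]]=\pm x_j^\pm\big[(f(q^{-B_{ij}}w)-f(q^{B_{ij}}w))\,g\big]$.
\item[(ii)] $x_j^\pm[1_af]$ maps $M_\Xi$ into $M_{\Xi A_{j,a}^{\pm1}}$.
\item[(iii)] On a weight space, $\varphi_i(y)=k_i\exp\dd_i[\log(y-w)]$ for all but finitely many $y$ and for any branches of the logarithm.
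\end{itemize}
\end{lem}

\begin{proof}
Part (i) is \eqref{hx} for polynomials, and extends to germs. Part (ii) follows, since multiplication by $w-a$ is nilpotent on jets at $a$. In (iii), the branches do not matter and the right side is rational in $y$, because the $\dd_i[1_a]$ are integers. The two sides have the same expansion at $y=\infty$.
\end{proof}

\begin{lem}\label{drop}
Let $J\subset I$ and $V\in\cO_q$. Suppose that the classes of the $\ell$-weights of $V$ differ only by elements $\ov\beta$ with $\beta\in\sum_{j\notin J}\Z\alpha_j$. In the formulas $e_i=x_i^+[1]$ and $e_0=k_0\sum x_\bi^-[P_\bi]$, replace each germ by $0$ at the points where a variable with colour in $J$ vanishes. Then the action on $V\subset\sN\otimes V$ is unchanged.
\end{lem}

\begin{proof}
By Lemma \ref{local}(ii), the removed terms change the $\alpha_j$-coordinate of the class for some $j\in J$, and the remaining terms do not. Since each $e_l$ preserves $V$, the sum of the removed terms vanishes on $V$.
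\end{proof}

\section{Construction of the equivalences}\label{s3}

\subsection{Moving the spectral parameters}

\begin{theorem}\label{move}
Let $(\pi_i)_{i\in I}$ be bijections of $\C^\times$ with $\pi_i(q^{B_{ij}}a)=q^{B_{ij}}\pi_j(a)$ whenever $B_{ij}\neq0$. There is a $\C$-linear autoequivalence $\mathcal T_\pi$ of $\cO_q$ such that
$$\mathcal T_\pi L\Big(\lambda\prod\Psi_{i,a}^{n_{i,a}}\Big)\simeq L\Big(\lambda\prod\Psi_{i,\pi_i(a)}^{n_{i,a}}\Big).$$
\end{theorem}

\begin{proof}
\emph{Step 1: auxiliary germs.} Put $\pi_i(0)=0$. Regard $\pi_i$ as the germ equal to $w\mapsto\pi_i(a)w/a$ at $a\ne0$, and to the identity at $0$. As germs, $\pi_i(q^{\pm B_{ij}}w)=q^{\pm B_{ij}}\pi_j(w)$ if $B_{ij}\neq0$.

Since $\pi_i$ is injective, $(\pi_i(w)-\pi_i(y))/(w-y)$ is an invertible germ at every point of $\C^2$. Let $\ell_i(w,y)$ be its logarithm, taking the principal value at each point. Then
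\begin{equation}\label{logs}
\ell_i(w,y)=\ell_i(y,w),\qquad\ell_i(q^{\pm B_{ij}}w,q^{\pm B_{ij}}y)=\ell_j(w,y)\quad(B_{ij}\ne0).
\end{equation}
We will use no other property of the branches. For $B=B_{ij}\ne0$ put
\begin{align*}
r_{ij}(w,w')&=\exp\tfrac12\big(\ell_i(w,q^{-B}w')-\ell_i(w,q^Bw')\big),\\
s_{ij}(w,w')&=\exp\big(\tfrac12\ell_i(w,q^{-B}w')+\tfrac12\ell_i(w,q^Bw')-\delta_{ij}\ell_i(w,w')\big),
\end{align*}
and put $r_{ij}=s_{ij}=1$ if $B_{ij}=0$. From \eqref{logs} and the definitions,
\begin{gather}
r_{ij}(w,w')r_{ji}(w',w)=1,\qquad r_{ii}(w,w)=r_{ij}(0,w')=1,\label{rr}\\
s_{ij}(w,w')=s_{ji}(w',w),\qquad\zeta_{ij}(\pi_iw,\pi_jw')=(\zeta_{ij}r_{ij}s_{ij})(w,w').\label{ss}
\end{gather}

\emph{Step 2: a new action.} Let $M$ be an $\sH$-module as in Section \ref{s2}.4. Put $g_i(w)=\exp\frac12\dd_i[\ell_i(w,\cdot)]$. Keep the $k_i$, and define
$$\tilde\dd_i[f]=\dd_i[f\circ\pi_i],\qquad\tilde x_i^\pm[f]=x_i^\pm[g_i\cdot(f\circ\pi_i)].$$
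The first formula defines commuting operators $\tilde h_{i,m}$, and hence $\tilde\varphi_i$. Lemma \ref{local}(i) gives \eqref{hx} for the new operators. It also shows that conjugation by $g_i(w)$ multiplies the argument of $x_j^\pm$, written in the variable $w'$, by $r_{ij}(w,w')^{\pm1}$. Lemma \ref{local}(iii), and the same formula for $\tilde\varphi_i$, give
\begin{equation}\label{gg}
\tilde\varphi_i(\pi_iw)=g_i(w)^2\varphi_i(w)
\end{equation}
as meromorphic germs.

Move the factors $g$ to the left in the two products forming $[\tilde x_i^+[f],\tilde x_j^-[f']]$. By \eqref{rr}, both acquire the same factor $g_i(w)g_j(w')r_{ij}(w,w')$. By \eqref{pm} and \eqref{gg}, the commutator is therefore
$$\frac{\delta_{ij}}{q_i-q_i^{-1}}\oint(ff'\tilde\varphi_i)(\pi_iw)\frac{dw}w .$$
This is \eqref{pm} for the new operators, because $\pi_i$ is a bijection and is locally a dilation.

\emph{Step 3: the relations of $\sH^\pm$.} Moving the factors $g$ to the left gives
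\begin{equation}\label{word}
\tilde x_\bi^\pm[P]=x_\bi^\pm\Big[\prod_ag_{i_a}(w_a)\prod_{a<b}r_{i_ai_b}(w_a,w_b)^{\pm1}\,P(\pi w)\Big].
\end{equation}
Suppose that polynomials $(P_\bi)$ satisfy the condition of Theorem \ref{shuffle}. The products $\prod g_{i_a}$ and $\prod_{a<b}s_{i_ai_b}$ are colour-symmetric and do not depend on the word. By \eqref{rr} and \eqref{ss}, the germs on the right of \eqref{word} then satisfy the same condition.

It remains to see that the condition implies $\sum x_\bi^\pm[P_\bi]=0$ for germs as well. The map in Theorem \ref{shuffle} is a morphism of finitely generated modules over the Noetherian ring $\Lambda$ of colour-symmetric polynomials. On a fixed weight space, the maps $x_\bi^\pm$ kill all multiples of some ideal $\mathfrak j\subset\Lambda$ of finite codimension. Since $\mathfrak j$-adic completion is exact, a family of germs in the kernel is congruent modulo $\mathfrak j$ to a family of polynomials in the kernel. This proves the claim for scalar germs, and we apply it to each matrix coefficient of $\prod g_{i_a}$.

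We have thus defined an $\sH$-module $M^\pi$, functorially in $M$. For $\pi^{-1}$, choose the logarithms $\ell_i'(\pi_iw,\pi_iy)=-\ell_i(w,y)$. Then $g_i'(\pi_iw)=g_i(w)^{-1}$, so $(M^\pi)^{\pi^{-1}}=M$, and likewise in the other order.

\emph{Step 4: return to $U_q(\bo)$.} Take $M=\sN\otimes V$. The $\partial_i$ commute with the $h_{j,m}$, hence with the $g_j$. By \eqref{rr}, $g_i(0)$ commutes with $\sH$. It follows from \eqref{frame} that the operators $g_i(0)^{-1}\partial_i$ form a framing of $M^\pi$. Their common kernel is still $V$. So $V$ is stable under the new action of $U_q(\bo)$, and we call this module $\mathcal T_\pi V$.

The natural $\sH$-linear map $\sN\otimes\mathcal T_\pi V\to M^\pi$ is the identity on $V$. Applying $(\cdot)^{\pi^{-1}}$ to it shows that $\mathcal T_{\pi^{-1}}\mathcal T_\pi V=V$. The other composition is treated in the same way. Finally, on the top weight space of a simple module, the definition of $\tilde\dd_i$ moves each zero or pole $a$ to $\pi_i(a)$.
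\end{proof}

\subsection{Changing the quantum parameter}
For $\sigma\in\operatorname{Aut}(\C)$, extension of scalars along $\sigma$ is an equivalence $\cO_q\to\cO_{\sigma(q)}$. It preserves tensor products and sends $L(\Psi)$ to $L(\sigma\Psi)$. We also need the usual change of sign of $q$. As the Dynkin diagram is a tree, we can choose signs $o_i$ with $o_io_j=(-1)^{B_{ij}}$ whenever $B_{ij}\ne0$.

\begin{lem}\label{sign}
There is a $\C$-linear equivalence $\cO_q^Q\to\cO_{-q}^Q$ which preserves tensor products and sends $L(\ov\beta\prod\Psi_{i,a}^{n_{i,a}})$ to $L(\ov\beta\prod\Psi_{i,o_ia}^{n_{i,a}})$. Here the second $\ov\beta$ is taken for the parameter $-q$.
\end{lem}

\begin{proof}
Let $\epsilon:Q\times Q\to\{\pm1\}$ be bimultiplicative, with $\epsilon(\alpha_i,\alpha_j)=(-1)^{B_{ij}}$ for $i<j$ and $\epsilon(\alpha_i,\alpha_j)=1$ otherwise. On a $Q$-graded framed module, let $t_l$ and $t_l'$ act in degree $\beta$ by $\epsilon(\alpha_l,\beta)$ and $\epsilon(\beta,\alpha_l)$. Put
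$$\tilde x^+_{i,r}=(-1)^{d_i}o_i^rt_ix^+_{i,r},\quad\tilde x^-_{i,r}=o_i^rt_i'x^-_{i,r},\quad\tilde\phi^+_{i,r}=o_i^rt_it_i'\phi^+_{i,r},\quad\tilde\partial_i=t_i'\partial_i.$$
Move the sign operators to the left in each relation. The two orders of $\tilde x_i^\pm\tilde x_j^\pm$ acquire the relative sign $(-1)^{B_{ij}}$, while those of $\tilde x_i^+\tilde x_j^-$ acquire none. This turns \eqref{hx}, \eqref{xx}, \eqref{pm} and \eqref{frame} into the relations for $-q$. The same holds for the Serre relations, since a quantum binomial coefficient with entries $m,l$ is multiplied by $(-1)^{l(m-l)}$ when its parameter changes sign. The construction is involutive. It gives the equivalence as in Step 4 above, with the stated effect on simple modules.

The element $\tilde k_0^{-1}\tilde e_0$ acts as $t_0'y$ for a fixed $y\in\sH^-$ of weight $-\theta$ and loop degree $1$. Taking the framed module $\sH$ itself, we get $\partial_i(y)=0$ for all $i$. So $y$ lies in $U_q^-(\bo)$ and is a multiple of $k_0^{-1}e_0$. Hence $\tilde e_l\in\C t_le_l$ and $\tilde k_l=t_lt_l'k_l$ for $0\le l\le n$. The operator acting by $\epsilon(\beta,\gamma)$ on $V_\beta\otimes W_\gamma$ now intertwines the two actions on $V\otimes W$.
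\end{proof}

\subsection{Functorial interpretation of the duality}

\begin{prop}\label{exist}
The conditions in Theorem \ref{A} are sufficient, and (a) implies (b) and (c) in Theorem \ref{C}.
\end{prop}

\begin{proof}
Suppose that $\sigma(p^{-1})=\pm q$. Compose $\mathcal G_{p^{-1}}$, extension of scalars along $\sigma$, and Lemma \ref{sign} if the sign is $-$. We obtain an equivalence $\cO_p^Q\to\cO_q^Q$ that reverses tensor products and is $\C$-linear if $\sigma=\mathrm{id}$. Its effect on simple modules shows that it exchanges $\cO^+$ and $\cO^-$. Each of $\cO_p$ and $\cO_q$ is a direct sum of continuum many copies of $\cO^Q$, so the first claim follows.

Now let $p=q$, and call this equivalence $\Phi_0$. It fixes the modules $[\ov\beta]$. Extend it to $\cO_q$ by $\Phi_0([\lambda]\otimes V)=[\lambda]\otimes\Phi_0(V)$, for $V\in\cO_q^Q$ and $\lambda$ a coset representative. The extension still reverses tensor products, which proves (c).

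On highest $\ell$-weights, $\Phi_0$ fixes the constants and sends $\Psi_{i,a}$ to $\Psi_{i,\kappa_i(a)}^{-1}$. Here $\kappa_i=\sigma$ if $\sigma(q^{-1})=q$, and $\kappa_i=o_i\sigma$ otherwise. In both cases $\kappa_i(q^{B_{ij}}a)=q^{-B_{ij}}\kappa_j(a)$ when $B_{ij}\ne0$. So the bijections defined by $\pi_i(\kappa_i(a))=a^{-1}$ satisfy the hypothesis of Theorem \ref{move}. The autoequivalence $\mathcal T_\pi\Phi_0$ sends $L(\Psi)$ to $L(\Psi^\vee)$. It induces $\tilde D_q$ by Theorem \ref{B}, since equivalences preserve multiplicities and $\tilde D_q$ is compatible with the infinite sums in $K_0(\cO_q)$.
\end{proof}

\section{Recovering $q$ from the category $\cO_q^-$}\label{s4}

\subsection{Extensions of simple modules}

\begin{lem}\label{two}
Let $L(\Psi)$ and $L(\Psi')$ in $\cO_q^-$ have non-split extensions in both directions. Then either $\Psi'\in\Psi\Gamma$, or $\Psi'=\ov{\alpha_j}^{\pm1}\Psi$ for some $j\in I$.
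\end{lem}

\begin{proof}
Suppose that the classes differ. By symmetry, assume that the highest weight of $L(\Psi')$ is not smaller than that of $L(\Psi)$. Take a non-split sequence $0\to L(\Psi')\to E\to L(\Psi)\to0$, and let $v$ span $E_\Psi$. Then $v$ generates $E$. By our assumption it is not a highest $\ell$-weight vector.

All vectors $x_j^+[f]v$ lie in $L(\Psi')$. Comparing classes, $x_j^+[1_af]v=0$ for $a\ne0$. Hence some $v'=x_j^+[1_0f]v$ is non-zero, and its $\ell$-weight is $\ov{\alpha_j}\Psi$. The operators $x_k^+[1_0g]$ kill $v'$, again by comparing classes. For $a\ne0$, the operators $x_k^+[1_ag]$ kill $v'$ by \eqref{xx}, since $w-q^{B_{kj}}w'$ is invertible at $(a,0)$. So $v'$ is a highest $\ell$-weight vector of $L(\Psi')$.
\end{proof}

\begin{lem}\label{finite}
Suppose that all the $\ell$-weights of $V\in\cO_q$ have the same class, and that some simple submodule is contained in every non-zero submodule of $V$. Then $V$ has finite length.
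\end{lem}

\begin{proof}
Let $\sK^-$ be generated by the $x^-_{j,r}$ with $r\ge1$, and put $\sK=\sK^-\sH^0\sH^+\subset U_q(\bo)$. By Lemma \ref{drop} with $J=I$, the operator $e_0$ acts on each weight space of $V$ as an element of $\sK$. So the submodules of $V$ are the same for $\sK$ and for $U_q(\bo)$.

The algebra $\sK$ has an anti-involution which fixes $\sH^0$ and exchanges $x^+_{j,r}$ with $x^-_{j,r+1}$. The graded dual of $V$ is thus a cyclic $\sK$-module with the same $\ell$-weights as $V$. It has a finite filtration by highest $\ell$-weight modules. Let $W=\sK^-v$ be one of them, of highest $\ell$-weight $\Xi$. It suffices to prove that $W$ has finite length.

The $\ell$-weight $\ov{\alpha_j}^{-1}\Xi$ does not occur in $W$. So there are monic polynomials $P_j$, of a common even degree $k>0$, with $P_j(0)\neq0$ and $x_j^-[wP_jf]v=0$ for all polynomials $f$. Put $T_j(z)=z^kP_j(z^{-1})$. Applying $x^+_{j,r}$ to these relations shows that $T_j\Xi_j$ is a polynomial of degree at most $k$.

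Let $F$ be the module $L^\sh(T^{-1})$, with the series $\sum_rx^+_{j,r}z^r$ and $\phi_j^\pm(z)$ multiplied by $T_j\Xi_j$. It is a module over an antidominantly shifted algebra, with highest $\ell$-weight $\Xi$ and $q$-character $[T\Xi]\chi_q(L^\sh(T^{-1}))$. By Theorem \ref{known}(iii), it has finite length. On each weight space, the $x^\pm_{j,r}$ with $r\in\Z$ span a finite-dimensional space on which the shift of $r$ is bijective. So those with $r\ge1$ have the same span. Hence $F$ has finite length over $\sK$, and it is generated over $\sK^-$ by its top vector $v_F$. Also $x_j^-[wP_jf]v_F=0$, because this vector is singular in $L^\sh(T^{-1})$.

Thus $F$ and $W$ are both quotients of the $\sK^-$-module
$$G=\sK^-\Big/\sum_j\sK^-x_j^-[wP_j\C[w]].$$
Taking leading terms for the loop degree, and then using (B2) and the anti-involution, we get coefficientwise
$$\chi(G)\le\chi\Big(\sK^-\Big/\sum_{j,\,r>k}\sK^-x^-_{j,r}\Big)\le\prod_{\alpha>0}(1-[\ov\alpha]^{-1})^{-k\operatorname{ht}\alpha}.$$
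The right side is the normalized character of $F$. Indeed $L(T^{-1})=\mathcal G_q(L(T))$, and $L^\sh(T)$ is one-dimensional, so Theorem \ref{known}(ii) applies. Therefore $G\simeq F$. As $F$ and $W$ have the same highest $\ell$-weight, the resulting surjection $F\to W$ is $\sK$-linear.
\end{proof}

\subsection{Deformations of extensions}
Let $R=\C[\ep]/(\ep^s)$ with $s=2$ or $3$. A \emph{form} of a simple object $L$ is an object $P$ with an endomorphism $\ep$ which makes it a free $R$-module, such that $P/\ep P\simeq L$. Its top weight space is free of rank one and generates $P$. For $X=\dd_k[f]$, we write $X(P)\in R$ for the eigenvalue of $X$ on this space.

A \emph{link} from a form $P_0$ to a form $P_1$ is an $R$-linear exact sequence $0\to P_1\to E\to P_0\to0$ that is non-split modulo $\ep$. Freeness means that $\ker\ep=\operatorname{im}\ep^{s-1}$. So forms and links are preserved by arbitrary equivalences.

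\begin{lem}\label{link}
Let $L(\Psi)\in\cO_q^-$, and let $P_m$ be a form of $L(\ov{\alpha_j}^{-m}\Psi)$ for $m=0,1,2$.
\begin{itemize}
\item[(i)] A link from $P_0$ to $P_1$ has a \emph{parameter} $x\in\ep R$ such that, for all $k\in I$ and all germs $f$,
$$\dd_k[f](P_1)-\dd_k[f](P_0)=f(q^{B_{kj}}x)-f(q^{-B_{kj}}x).$$
\item[(ii)] Suppose that an object has an $R$-linear filtration with layers $P_0,P_1,P_2$, from top to bottom, whose two consecutive extensions are links. Then their parameters satisfy $x_2=q_j^{-2}x_1$.
\end{itemize}
\end{lem}

\begin{proof}
By comparison of classes, the $\ell$-weight space of $\ov{\alpha_j}^{-m}\Psi$ is free of rank one, say $Rv_m$. The operators $X_r=x_j^-[w^r1_0]$, $r\ge1$, map $Rv_0$ to $Rv_1$. Write $X_1v_0=bv_1$. Put
$$\eta_m=\dd_j[w^m]/(q_j^{2m}-q_j^{-2m}),\qquad x=\eta_1(P_1)-\eta_1(P_0)\in\ep R.$$
Since $[\eta_1,X_r]=X_{r+1}$, we have $X_rv_0=x^{r-1}bv_1$.

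Suppose that $b\in\ep R$. By (B1), the submodule generated by $v_0$ modulo $\ep$ then misses $v_1$, and the link splits modulo $\ep$. So $b$ is a unit. Applying Lemma \ref{local}(i) to $X_1v_0$ gives (i). For (ii), relation \eqref{xx} gives $X_2X_1=q_j^{-2}X_1X_2$. Apply this to $v_0$ and cancel the two units.
\end{proof}

The quantum Cartan matrix is invertible when $q$ is not a root of unity. So there is a linear combination $Z_j$ of the $\dd_k[w1_0]$ with
$$[Z_j,x_k^\pm[f]]=\mp\delta_{jk}x_k^\pm[w1_0f].$$
In Lemma \ref{link}(i) we have $Z_j(P_1)-Z_j(P_0)=x$. Also $Z_j(L\otimes R)=0$ for every simple $L$.

\begin{lem}\label{central}
Let $P_0,P_1$ be forms of non-isomorphic simple objects of $\cO_q^-$ whose classes differ by $\ov\beta$, with $\beta\in\sum_{k\ne j}\Z\alpha_k$. If there is a link from $P_0$ to $P_1$, then $Z_j(P_0)=Z_j(P_1)$.
\end{lem}

\begin{proof}
By Lemma \ref{drop} with $J=\{j\}$, $Z_j$ is an endomorphism of the middle term $E$. It acts on $P_m$ by $z_m=Z_j(P_m)$. Suppose that $z_1-z_0$ is a unit times $\ep^l$, with $l<s$. The map $Z_j-z_0:E\to P_1$ vanishes modulo $\ep^l$, since $\operatorname{Hom}(P_0,P_1/\ep^lP_1)=0$. Its composite with the projection to $\ep^lP_1/\ep^{l+1}P_1$ then splits the link modulo $\ep$, a contradiction.
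\end{proof}

\subsection{A family of test modules}
Fix $i\in I$. Put $\Psi=\prod_{j\in I}\Psi_{j,1}^{-5}$ and $L_m=L(\ov{\alpha_i}^{-m}\Psi)$ for $m\ge0$. Let $v$ be a top vector of $L_0$.

\begin{lem}\label{uni}
There is a module $C$ in $\cO_q$ whose non-zero proper submodules form a chain $C_0\subset C_1\subset\cdots$, with $C_0\simeq L_0$ and $C_m/C_{m-1}\simeq L_m$.
\end{lem}

\begin{proof}
Let $U$ have a basis $(u_m)_{m\ge0}$, with $u_m$ of weight $\ov{\alpha_i}^{-m}$, $e_iu_m=u_{m-1}$ and $e_l=0$ for $l\neq i$. Put $C=U\otimes L_0$ and $C_m=\sum_{l\le m}u_l\otimes L_0$. By (B3), $u_m\otimes v$ spans the $\ell$-weight space of $\ov{\alpha_i}^{-m}\Psi$. A submodule having $L_m$ as a constituent therefore contains $u_m\otimes v$. Since $e_i(u_m\otimes v)=u_{m-1}\otimes v$, it contains $C_m$.
\end{proof}

\begin{lem}\label{test}
Let $R=\C[\ep]/(\ep^3)$. There are forms $P_m(c)$ of $L_m$, for $c\in\C$, with the following properties.
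\begin{itemize}
\item[(i)] $P_m(0)\simeq L_m\otimes R$, and $P_m(1)/\ep^2$ is a non-split self-extension of $L_m$. For $c\ne0$, the form $P_m(c)$ is $P_m(1)$ with $\ep$ replaced by $c^{-1}\ep$.
\item[(ii)] There are links from $P_m(0)$ to $P_{m+1}(1)$ and from $P_m(1)$ to $P_{m+1}(1)$.
\item[(iii)] Modulo $\ep^2$, some object has layers $P_m(0)$, $P_{m+1}(1)$, $P_{m+2}(1+q_i^{-2})$, and its consecutive extensions are links.
\end{itemize}
\end{lem}

\begin{proof}
Put $U^\le=U_q^-(\bo)\sH^0$ and $\sH^\le=\sH^-\sH^0=\sN\otimes U^\le$. Let $S$ be a finite-dimensional weight module over $U^\le$, killed by all elements of loop degree at least $5$. These elements also kill the induced $\sH^\le$-module $\sN\otimes S$.

View $L_0$ as $L^\sh(\Psi)$. Let $x^+_{j,r}$ act on $L_0\otimes(\sN\otimes S)$ through the first factor. Let $\sH^\le$ act through the Drinfeld coproduct (see \cite{FT,H2}):
$$\phi_j^+(z)\mapsto\phi_j^+(z)\otimes\phi_j^+(z),\qquad x^-_{j,r}\mapsto1\otimes x^-_{j,r}+\sum_{l=0}^4x^-_{j,r-l}\otimes\phi^+_{j,l}.$$
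Relation \eqref{pm} holds, because $\phi^-_{j,r}$ vanishes on $L_0$ for $r\ge-4$. The operators $1\otimes\partial_j$ form a framing. Their common kernel $L_0\otimes S$ is thus an object of $\cO_q$, and it depends exactly and functorially on $S$. If $S$ is one-dimensional with constant $\ell$-weight $\lambda$, then $L_0\otimes S\simeq L(\lambda\Psi)$, as the $q$-characters agree.

We now choose $S$. Put $a(x)=\ov{\alpha_i}A_{i,x}^{-1}$. For $c\in\C$ and $x\in\{0,\ep\}$, put $x_1=x$ and $x_2=q_i^{-2}x$. On $Rv_0\oplus Rv_1\oplus Rv_2$ define
$$\phi^+(z)v_l=\ov{\alpha_i}^{-m-l}a(c\ep)a(x_1)\cdots a(x_l)\,v_l,\qquad x^-_{j,r}v_{l-1}=\delta_{ij}x_l^{r-1}v_l\quad(r\ge1),$$
with $x^-_{j,r}v_2=0$. If $x$ is an invertible indeterminate, these formulas with $r\in\Z$ satisfy \eqref{hx}, \eqref{xx} and the Serre relations. By (B1), only non-negative powers of $x$ occur in the action of $U^\le$. So we may specialize $x$, and we obtain a $U^\le$-module. An element of loop degree $d$ acts by a multiple of $\ep^{d-2}$, hence by zero if $d\ge5$.

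Apply $L_0\otimes-$ to this module and to its subquotients. The layer $Rv_0$ defines $P_m(c)$. Part (i) is clear; the non-splitting is seen from the action of $h_{i,1}$ on the top weight space. The choices $(c,x)=(0,\ep)$ and $(1,0)$ give the two sequences in (ii). The choice $(0,\ep)$ also gives (iii), since $a(\ep)a(q_i^{-2}\ep)\equiv a((1+q_i^{-2})\ep)$ modulo $\ep^2$.

Finally, modulo $\ep$, the vector $x^-_{i,1}(v\otimes v_{l-1})$ has the component $v\otimes v_l$ in the $\ell$-weight space of $\ov{\alpha_i}^{-m-l}\Psi$. So these sequences are links.
\end{proof}

\subsection{Proof of the main theorems}

\begin{prop}\label{rigid}
Let $\Phi$ be an equivalence $\cO_q^-\to\cO_p^-$ or $\cO_{\Z,q}^-\to\cO_{\Z,p}^-$. For each $i\in I$ there are $j\in I$ and $\sigma\in\operatorname{Aut}(\C)$ with $\sigma(q_i^2)=p_j^2$. If $\Phi$ is $\C$-linear, one can take $\sigma=\mathrm{id}$.
\end{prop}

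\begin{proof}
All the test modules lie in $\cO^-_{\Z,q}$. Write $\Phi(L_m)=L(\Psi_m)$. The operators $\eta_l$ and $Z_j$ below are taken for the parameter $p$.

\emph{Step 1: $\Psi_{m+1}=\ov{\alpha_j}^{-1}\Psi_m$ for some $m$ and $j$.} By Lemmas \ref{uni} and \ref{test}, $L_m$ and $L_{m+1}$ have non-split extensions in both directions. If the claim fails, Lemma \ref{two} shows that the classes of the $\Psi_m$ form a non-decreasing sequence.

Let $u\ne0$ be an $\ell$-weight vector of $\Phi(C)$. The submodule $U_p^-(\bo)\sH^0\sH^+u$ contains $L(\Psi_0)$. So $\sH^+u$ has a non-zero component whose weight is at least the highest weight of $L(\Psi_0)$. Only finitely many $\ell$-weights of $\Phi(C)$ have such a weight, and $\sH^+$ can only raise classes. The sequence of classes is therefore eventually constant. For large $m$, the infinite length module $\Phi(C/C_m)$ then contradicts Lemma \ref{finite}.

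Renumber so that $\Psi_1=\ov{\alpha_j}^{-1}\Psi_0$, and put $P_m'(c)=\Phi(P_m(c))$. Let $y_1=u_1\ep+O(\ep^2)$ be the parameter of the link from $P_0'(0)$ to $P_1'(1)$.

\emph{Step 2: $u_1\ne0$.} Otherwise, by Lemma \ref{link}(i), $\sH^0$ acts by complex scalars on the top weight space of $P_1'(1)/\ep^2$. A top vector not lying in the image of $\ep$ then generates a complement to this image. This contradicts Lemma \ref{test}(i).

\emph{Step 3: $\Psi_2=\ov{\alpha_j}^{-1}\Psi_1$.} We have $\Psi_2\ne\Psi_0$. So if the claim fails, Lemma \ref{two} shows that Lemma \ref{central} applies to the two links from $P_1'(0)$ and from $P_1'(1)$ to $P_2'(1)$. It gives
$$y_1=Z_j(P_1'(1))=Z_j(P_2'(1))=Z_j(P_1'(0))=0,$$
contradicting Step 2.

\emph{Step 4: a second-order identity.} The complex numbers $\eta_l(P_m'(0))$ are the same for $m=0,1,2$. Let $y_2=u_2\ep+O(\ep^2)$ be the parameter of the link from $P_1'(0)$ to $P_2'(1)$. A link with parameter $x$ increases $\eta_l$ by $x^l$. Using $\eta_1$, we see that the link from $P_1'(1)$ to $P_2'(1)$ has parameter $y_2-y_1$. Using $\eta_2$, we then get
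$$y_1^2+(y_2-y_1)^2=y_2^2\quad\text{in }\C[\ep]/(\ep^3).$$
Thus $u_1(u_1-u_2)=0$, and $u_2=u_1$ by Step 2.

\emph{Step 5: the multiplier.} Let $\sigma$ be the field automorphism
$$\C=\operatorname{End}(L_2)\longrightarrow\operatorname{End}(\Phi L_2)=\C$$
induced by $\Phi$, and work modulo $\ep^2$. The endomorphism $\ep$ of $P_2(1)$ now factors through $L_2$. So $\Phi(c^{-1}\ep)=\sigma(c)^{-1}\Phi(\ep)$, and Lemma \ref{test}(i) gives
$$\eta_1(P_2'(c))-\eta_1(P_2'(0))=\sigma(c)u_1\ep\qquad(c\neq0).$$
Take $c=1+q_i^{-2}$. The two links in the image of Lemma \ref{test}(iii) have parameters $u_1\ep$ and $\sigma(q_i^{-2})u_1\ep$. Lemma \ref{link}(ii) now gives $\sigma(q_i^{-2})=p_j^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{C}]
Let $\Phi$ be as in Proposition \ref{rigid}. Apply the proposition to $\Phi$ and to its inverse, at a node with $d_i=1$. We get $\sigma(q^2)=p^{2d}$ and $\sigma'(p^2)=q^{2d'}$ for some integers $d,d'\ge1$.

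If $q$ is transcendental, so is $p$, and $p^2$ and $q^2$ are conjugate. If $q$ is algebraic, or if $\Phi$ is $\C$-linear, some power $(\sigma'\sigma)^m$ with $m\ge1$ fixes $q$. Then $q^2=q^{2(dd')^m}$, so $d=d'=1$. Hence $p^2$ and $q^2$ are always conjugate, and they are equal if $\Phi$ is $\C$-linear.

By Theorem \ref{known}(iv), $\cO_p^+\simeq\cO^-_{p^{-1}}$ and $\cO_{\Z,p}^+\simeq\cO^-_{\Z,p^{-1}}$ $\C$-linearly. With Proposition \ref{exist}, this proves Theorem \ref{A}. It also shows that each of (d) and (e) implies (a). These equivalences cannot be $\C$-linear, since $q^4\ne1$.

Clearly (c) implies (d). By Theorem \ref{B}, a functor as in (b) sends $L(\Psi)$ to $L(\Psi^\vee)$. As $Y_{i,a}^\vee=Y_{i,a^{-1}}$, it restricts to equivalences as in (d) and (e). Proposition \ref{exist} supplies the remaining implications.
\end{proof}

\appendix
\section{Image of the simple classes}

We prove Theorem \ref{B}. Let $\iota$ be the involution $\lambda\prod\Psi_{i,a}^{n_{i,a}}\mapsto\lambda^{-1}\prod\Psi_{i,a^{-1}}^{n_{i,a}}$, acting termwise on $q$-characters. By its definition in \cite[Appendix A]{P}, $\tilde D_q[V]$ is the class whose $q$-character is $\iota(\chi_q(\mathcal G_{q^{-1}}V))$. We have $\Psi^\vee=\iota(\Psi^{-1})$. So it suffices to show that
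\begin{equation}\label{app}
\iota\big(\chi_q(L_{q^{-1}}(\Psi))\big)=\chi_q(L_q(\iota\Psi)),
\end{equation}
where the subscript of $L$ indicates the quantum parameter.

Let $\mu$ be the degree of $\Psi$. Choose $c_i\in\C^\times$ with $c_iz^{\mu_i}\Psi_i(z^{-1})=(\iota\Psi)_i(z)$. The Drinfeld relations show that
$$x^+_{i,r}\mapsto c_ix^+_{i,\mu_i-r},\qquad x^-_{i,r}\mapsto x^-_{i,-r},\qquad\phi_i^\pm(z)\mapsto c_iz^{\mu_i}\phi_i^\mp(z^{-1})$$
defines an isomorphism $U_q^\mu\to U_{q^{-1}}^\mu$. On each weight space of $L^\sh_{q^{-1}}(\Psi)$, the series $\phi_i^+$ and $\phi_i^-$ are expansions of the same rational function \cite[Proposition 4.10]{H2}. The pullback of this module is therefore $L_q^\sh(\iota\Psi)$, and an $\ell$-weight $\Xi$ becomes $(c_iz^{\mu_i}\Xi_i(z^{-1}))_{i\in I}$.

The latter equals $\iota\Xi$. Indeed, this holds for $\Xi=\Psi$. Moreover $\Xi\in\Psi\Gamma$, and both $\iota$ and the substitution $z\mapsto z^{-1}$ send $A_{j,a}$, for the parameter $q^{-1}$, to $A_{j,a^{-1}}$, for the parameter $q$.

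This proves \eqref{app} with $L^\sh$ in place of $L$. Finally, $\iota$ preserves degrees and sends $\ov\alpha$ for $q^{-1}$ to $\ov\alpha$ for $q$. So it matches the two products in Theorem \ref{known}(ii), and \eqref{app} follows.\qed

\end{document}
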